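\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\bH}{\mathbb H}
\newcommand{\sP}{\mathscr P}
\newcommand{\cC}{\mathcal C}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SO}{SO}
\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title[Walls and Cusps of Crystallographic Packings]
{Walls and Cusps of Superintegral\\ Crystallographic Sphere Packings}
\author{Claude}
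\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kontorovich and Nakamura that
superintegral crystallographic sphere packings fall into finitely many
commensurability classes, all in dimensions below $30$. No finiteness theorem
or dimension bound for arithmetic reflection groups is quoted. The main new
ingredient is one estimate, valid for every genus of positive definite
lattices, for the average number of roots. It bounds the dimension by $25$.
\end{abstract}
\maketitle

Why should there be only finitely many kinds of packing like the Apollonian
gasket? Kontorovich and Nakamura \cite{KN}, who discovered that this is so,
attach to such a packing a hyperbolic reflection group, show that it is
arithmetic, and then invoke the finiteness of arithmetic reflection groups
\cite{Vin84,LMR06,Agol06,ABSW08,Nik07} (see \cite{FH23} for a more recent
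approach). Nearly all of the difficulty lies in that last step. It is only
needed over $\Q$ \cite{KK}, where it is due to Nikulin \cite{Nik80,Nik81} in
each dimension, and to Vinberg \cite{Vin84} for the bound on the dimension.
How much of this work is really necessary? We give a direct proof, made of three
observations:
\begin{enumerate}[(I)]
\item the spheres themselves generate a lattice, which has a cusp at infinity;
\item in each dimension $n$, there are only finitely many possibilities for the
walls around the \emph{farthest} wall of the reflection group; and
\item \emph{every} cusp must carry $2n$ roots, but once $n\ge26$, the
\emph{average} cusp carries fewer than $50$.
\end{enumerate}
The first two are streamlined forms of known arguments, and the main
simplification is in the third. Beyond textbook hyperbolic geometry, we quote
two classical theorems on quadratic forms, due to Eichler and to Siegel, both
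only in (III).

\begin{Def}
Let $n\ge2$. A \emph{packing} $\sP$ is an infinite family of oriented spheres
in $\R^n\cup\{\infty\}$ (planes included) whose interiors are disjoint open
balls with dense union. Its \emph{limit set} $\Lambda$ is the complement of
these balls.\footnote{This is also the set of accumulation points of the
spheres. Indeed, a point of $\Lambda$ lies on at most two of them, and the
closures of two non-complementary tangent balls cannot fill a neighborhood of
the point. So by density, every neighborhood meets infinitely many spheres.}
The \emph{bend} of a sphere is one over its signed radius.
\end{Def}

\begin{Def}[\cite{KN}]
The packing is \emph{crystallographic} if $\Lambda$ is the limit set of a
geometrically finite group $\G<\Isom(\bH^{n+1})$ generated by
reflections.\footnote{Of geometric finiteness, we use only that the convex core
has finite volume.}
Adjoining to $\G$ the reflections in the spheres of $\sP$ gives the
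\emph{supergroup} $\widetilde\G$. The packing is \emph{superintegral} if all
bends in the orbit $\widetilde\sP=\widetilde\G\cdot\sP$ are integers. Two
packings are \emph{commensurate} if their supergroups are, up to conjugacy.
\end{Def}

Our goal is the following Finiteness Theorem, stated in \cite{KN} with the bound
$n<30$.

\begin{thm}\label{thm:main}
The superintegral crystallographic packings, in all dimensions together, form
finitely many commensurability classes. Each of them has $n\le25$.
\end{thm}

We work in inversive coordinates. Let $E=\R\times\R\times\R^n$, with the form
$(x,x)=|y|^2-\widehat b\,b$ for $x=(\widehat b,b,y)$. Then $\bH^{n+1}$ is the
sheet $(x,x)=-1$, $b>0$, and its isometries act linearly on $E$. Write $E_+$
for the closure of the cone over $\bH^{n+1}$. We identify the sphere of center
$z$ and bend $b$ with the unit vector $v=(b|z|^2-1/b,\,b,\,bz)$, planes being a
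limiting case. Its interior bounds the half-space $(x,v)>0$, and its reflection
is
$$
s_v(x)=x-2(x,v)v.
$$
Spheres with disjoint interiors have $(v,v')\le-1$. The bend of $v$ is $(v,w)$,
where the vector $w=(-2,0,0)$ is \emph{isotropic}.

\begin{Def}
A \emph{reflective pair} $(W,L)$ consists of a $\Z$-lattice $L\subset E$ of rank
$n+2$ on which the form takes rational values, and a group
$W<\Isom(\bH^{n+1})$ which preserves $L$, is generated by reflections, and has
finite covolume. The pair is \emph{isotropic} if $L$ contains a nonzero
isotropic vector.
\end{Def}

Theorem \ref{thm:main} is the conjunction of Theorems \ref{thm:pair},
\ref{thm:fixed} and \ref{thm:dim} below.

\heading{\S(I): From Packings to Lattices}

Our first statement is due to Kontorovich--Nakamura \cite{KN} and, for the
isotropy, to Kapovich--Kontorovich \cite{KK}. The proof below needs no Zariski
density. It also finds the lattice first, which makes discreteness automatic.

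\begin{thm}\label{thm:pair}
Let $\sP$ be a superintegral crystallographic packing, and let $L$ be the
$\Z$-span of $\widetilde\sP$. Then $(\widetilde\G,L)$ is an isotropic reflective
pair.
\end{thm}

Let $o$ be the sum of three distinct vectors of $\sP$. Then $(o,v)\le-1$ for all
$v\in\sP$, and in particular $(o,o)<0$. Moreover $o\in E_+$, since otherwise
$-o$ would give a point common to all the (disjoint) half-spaces of $\sP$. We
need the following

\begin{lem}\label{lem:irr}
The vectors of $\sP$ span $E$, and $\widetilde\G$ acts irreducibly on $E$.
\end{lem}

The balls of $\sP$ are the components of the complement of $\Lambda$, so $\G$
permutes them. The span of $\sP$ therefore contains the orbit $\G\cdot o$, which
accumulates on all of $\Lambda$. If this span were proper, then $\Lambda$ would
lie in a single sphere, whereas it contains every sphere of $\sP$.
Now let $X\ne0$ be an invariant subspace. Whenever $v\in\sP$ is not orthogonal
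to $X$, the formula for $s_v$ shows that $v\in X$. This happens for one $v$,
because $\sP$ spans, and then for all of them, because no two are orthogonal. So
$X=E$, proving the lemma.

\medskip
We return to Theorem \ref{thm:pair}. Superintegrality says that
$(L,w)\subset\Z$, and since $L$ is invariant, $(L,gw)\subset\Z$ for all
$g\in\widetilde\G$. By the lemma, $L$ spans $E$ and the vectors $gw$ include a
basis. Hence $L$ is a lattice of rank $n+2$, and $\widetilde\G$ is discrete. For
$x\in L$ and $v\in\widetilde\sP$, both $v$ and $2(x,v)v=x-s_v(x)$ lie in $L$, so
$(x,v)$ is rational. Thus the form is rational on $L$. Then
$(L,w)\subset\Z$ forces a multiple of $w$ to lie in $L$.

It remains to bound the covolume. Observe that
\begin{equation}\label{eq:descent}
(x,v)>0>(o,v)\qquad\Longrightarrow\qquad -(s_v(x),o)\ <\ -(x,o).
\end{equation}
So in any $\widetilde\G$-orbit in $\bH^{n+1}$, a point $x$ nearest to $o$ lies in
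none of the open half-spaces of $\sP$. Any open ball which misses $\Lambda$ is
connected, and hence lies in a ball of $\sP$. So $x$ is not in the half-space
over any such ball; that is, $x$ lies in the convex hull of $\Lambda$. The convex
core of $\G$, which has finite volume, therefore maps onto
$\widetilde\G\backslash\bH^{n+1}$. This proves Theorem \ref{thm:pair}.

\heading{\S(II): Finiteness in Each Dimension}

The next theorem is Nikulin's \cite{Nik80,Nik81}, as is the idea of looking at
the farthest wall (his ``method of narrow parts''). We carry it out here by
linear algebra alone.

\begin{thm}\label{thm:fixed}
For fixed $n$, the groups $W$ occurring in reflective pairs form finitely many
commensurability classes.
\end{thm}

Fix a reflective pair and a chamber of $W$, and identify the walls of the chamber
with their outward unit normals. We recall the basic facts
\cite[Ch.~5]{VS93}. Distinct walls have $(e,e')\le0$. Since the volume is
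finite, there are finitely many walls, and the polyhedral cone
$$
\cC=\{x\in E:\ (x,e)\le0\text{ for all walls }e\}
$$
lies in $E_+$. (Otherwise the interior of $\cC$ would contain an ideal point, and
the chamber would contain a half-space.) In particular, $\cC$ contains no line
and no vector with $(x,x)>0$.

Since $s_e$ preserves $L$, each wall $e$ is a positive multiple of a primitive
vector $r\in L$, and $2(r,L)\subset(r,r)\Z$. So any two walls have integral
Cartan numbers:
\begin{equation}\label{eq:cartan}
a(e,e'):=\frac{2(r,r')}{(r,r)}\in\Z,\qquad a(e,e')\,a(e',e)=4(e,e')^2.
\end{equation}
Call a set of walls \emph{connected} if it is not the union of two nonempty,
mutually orthogonal subsets. The theorem will follow from

\begin{prop}\label{prop:narrow}
Some connected set of $n+2$ walls is a basis of $E$, and has all inner products
bounded in terms of $n$ alone.
\end{prop}

Define the \emph{star} of a wall $f$ to be the set of walls $e$ with
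$|(e,f)|\le1$, including $f$ itself.

\begin{lem}\label{lem:star}
Let $N$ be a set of walls containing the star of $f$. Then $N$ spans $E$. If $N$
is the union of two nonempty, mutually orthogonal subsets, then one of them is
$\{f\}$.
\end{lem}

To see this, consider the facet $F=\cC\cap f^\perp$. Each facet of $F$ is cut out
by a wall $e$ and contains some $x\neq0$. As $(x,x)\le0$, the form is positive
semidefinite on $x^\perp$, whence $|(e,f)|\le1$. Therefore
$$
F=\{x\in f^\perp:\ (x,e)\le0\text{ for all }e\in N\}.
$$
Since $F$ contains no line, $N$ spans. A splitting $N=N'\sqcup N''$ thus gives an
orthogonal decomposition $E=E'\oplus E''$, with, say, $E''$ positive definite.
Take $p$ in the relative interior of $F$, so that $f$ is the only wall orthogonal
to $p$. Its projection $p''$ to $E''$ is orthogonal to $N'$, and has the same
products with $N''$ as $p$ does. So $p''\in F$, which forces $p''=0$. Hence $p$
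is orthogonal to $N''$, and $N''=\{f\}$, as claimed.

\medskip
Now we prove Proposition \ref{prop:narrow}. Fix $\xi$ in the interior of $\cC$,
so that $(\xi,\xi)<0$, and put $\beta(e)=-(\xi,e)>0$. Given walls $e,e',f$, let
$\lambda=(\beta(e)+\beta(e'))/\beta(f)$. The vector $e+e'-\lambda f$ is
orthogonal to $\xi$, so its square is nonnegative. Expanding the square gives
\begin{equation}\label{eq:narrow}
|(e,e')|\ \le\ 1+\tfrac12\lambda^2+\lambda\bigl(|(e,f)|+|(e',f)|\bigr).
\end{equation}
Let $e_0$ be a wall with $\beta(e_0)$ maximal, and for $T\ge1$, let $N_T$ be the
set of walls with $|(e,e_0)|\le T$. Taking $f=e_0$ in \eqref{eq:narrow}, we have
$\lambda\le2$, so all inner products within $N_T$ are at most $3+4T$ in absolute
value.

We claim that $N_T$ is connected for some $T$ depending only on $n$. By Lemma
\ref{lem:star}, it suffices to find a wall $e\ne e_0$ with $0<|(e,e_0)|\le T$. So
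we may assume that $e_0$ is orthogonal to the rest of its star $N_1$. Complete
$e_0$ to a basis $e_0,e_1,\dots,e_{n+1}$ from $N_1$. The Gram matrix of
$e_1,\dots,e_{n+1}$ has entries in $[-7,7]$, so by \eqref{eq:cartan} it belongs
to a finite list depending only on $n$. So does its inverse $(g^{ij})$. Since
$$
0\ >\ (\xi,\xi)\ =\ \beta(e_0)^2+\sum_{i,j\ge1}g^{ij}\beta(e_i)\beta(e_j),
$$
we get $\beta(e_0)\le C\beta(e_1)$ after renumbering, where $C=C(n)$. The star of
$e_1$ contains $e_0$ and at least $n+1\geq 3$ other walls. By Lemma
\ref{lem:star} with $f=e_1$, one of these others, $e$, is not orthogonal to
$e_0$. Applying \eqref{eq:narrow} to $e,e_0,e_1$, with $\lambda\le2C$, gives
$|(e,e_0)|\le1+2C^2+2C$. This proves the claim.

Finally, take a maximal connected, linearly independent subset of $N_T$. Every
wall of $N_T$ outside its span is orthogonal to it, by maximality. Since $N_T$ is
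connected and spans $E$, this subset is the required basis.

\medskip
We can now finish Theorem \ref{thm:fixed}. Let $r_1,\dots,r_{n+2}\in L$ be the
primitive vectors along the walls of Proposition \ref{prop:narrow}. By
\eqref{eq:cartan}, their Cartan numbers $a_{ij}$ are bounded integers, so only
finitely many matrices $(a_{ij})$ occur. When $a_{ij}\neq0$, we have
$(r_j,r_j)/(r_i,r_i)=a_{ij}/a_{ji}$. So by connectedness, $(a_{ij})$ determines
the Gram matrix of the $r_i$ up to a positive factor.

If $(W,L)$ and $(W',L')$ yield the same matrix, then the map
$\sigma:r_i\mapsto r_i'$ is a scalar times an isometry of $\bH^{n+1}$. The
lattices $\sigma L$ and $L'$ span the same $\Q$-space, so their stabilizers are
commensurable. These discrete groups contain $\sigma W\sigma^{-1}$ and $W'$,
respectively, with finite index, because $W$ and $W'$ have finite covolume. This
proves Theorem \ref{thm:fixed}.

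\heading{\S(III): Roots at the Average Cusp}

It remains to prove

\begin{thm}\label{thm:dim}
Isotropic reflective pairs exist only for $n\le25$.
\end{thm}

A \emph{root} of a positive definite lattice $K$ is a primitive vector, of any
length, whose reflection preserves $K$. Let $\rho(K)$ be the number of roots;
rescaling the form does not change it.

Let $U=K\otimes\Q$, let $G=\SO(U)$, and write $\A_f$ for the finite adeles. The
group $G(\A_f)$ acts on the lattices in $U$ by $(gK)_p=g_pK_p$, and the orbit of
$K$ is its \emph{genus}. Below, $\int dg$ is the integral over the compact space
$G(\Q)\backslash G(\A_f)$ against its invariant probability measure. This is the
usual average over the classes of a genus, each weighted by the reciprocal of its
number of automorphisms. We use the adelic form because the same measure then
serves for every lattice in $U$.

The theorem comes from two opposing estimates. The first is due to Vinberg
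\cite{Vin84} (see also \cite{SW92}); we prove it without assuming that $L$ splits
off a hyperbolic plane.

\begin{prop}\label{prop:lower}
If there is an isotropic reflective pair in dimension $n$, then there is a
positive definite lattice $K$ of rank $n$ with $\rho(gK)\ge2n$ for all
$g\in G(\A_f)$.
\end{prop}

For a nonzero isotropic vector $u\in V:=L\otimes\Q$, put
$$
K(L,u)=(L\cap u^\perp)/(L\cap\Q u),
$$
a positive definite lattice of rank $n$. We first show that it has at least $2n$
roots. We may assume that $u\in E_+$. Choose $\xi\in L$ in the interior of $\cC$.
The numbers $-(\gamma u,\xi)$, $\gamma\in W$, are positive rationals with bounded
denominators, so after moving $u$ by $W$, we may assume that $-(u,\xi)$ is the
least of them. By \eqref{eq:descent}, with $\xi$ in place of $o$, this puts $u$
in $\cC$. An isotropic ray is extreme in $E_+$, so $u$ spans an edge of the
polyhedral cone $\cC\subset E_+$. Hence the walls orthogonal to $u$ span
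$u^\perp$. Their reflections induce reflections of $K(L,u)$ in $n$ independent
directions, and each direction contains two roots.

Next we show that these lattices fill out a whole genus, using the following
consequence of strong approximation.

\medskip\noindent
{\bf Eichler's Theorem} (\cite[104:5]{OM63}).
{\it Let $L,L'$ be lattices in an indefinite rational quadratic space $V$ of
dimension at least $3$. Suppose that for each prime $p$, we have $L'_p=h_pL_p$ for
some $h_p\in\SO(V_p)$ of trivial spinor norm. Then $L'=\gamma L$ for some
$\gamma\in\SO(V)$.}
\medskip

Fix isotropic $u,u'\in V$ with $(u,u')=1$. Identify $u^\perp/\Q u$ with the
orthogonal complement $U$ of $u,u'$ in $V$, and let $K=K(L,u)\subset U$. Let
$g\in G(\A_f)$. Without changing $gK$, we may take $g_p=1$ for almost all $p$.
Let $t_p\in\Q_p^\times$ represent the spinor norm of $g_p$, with $t_p=1$ when
$g_p=1$, and extend $g_p$ to $h_p\in\SO(V_p)$ by
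$$
u\mapsto t_pu,\qquad u'\mapsto t_p^{-1}u'.
$$
On the plane of $u,u'$, this is the product of the reflections in $u+u'$ and
$t_pu+u'$, which has spinor norm $t_p$. So $h_p$ has trivial spinor norm, and
$hL=\gamma L$ for some $\gamma\in\SO(V)$. Since $h$ preserves the line of $u$ and
induces $g$ on $U$,
$$
gK\ =\ K(hL,u)\ =\ K(\gamma L,u)\ \cong\ K(L,\gamma^{-1}u).
$$
The last lattice has at least $2n$ roots, which proves Proposition
\ref{prop:lower}.

\medskip
So we must find, in an arbitrary genus, a lattice with few roots. Studies of this
question, such as \cite{SW92,Ess96,Tur15}, first simplify the discriminant and
then analyze the local structure of the genus. Instead we average, as Conway and
Thompson did to find unimodular lattices without short vectors
\cite[Ch.~II, \S9]{MH73}. Roots of all lengths can be counted at once, and the
discriminant then drops out of the bound. We have not found the resulting
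estimate in the literature. Put
$$
c_n=\frac{(2\pi)^{n/2}}{(\frac n2-1)!},
$$
where the factorial is given by the Gamma function.

\begin{prop}\label{prop:upper}
For every positive definite rational lattice $K$ of rank $n>8$,
$$
\int\rho(gK)\,dg\ \le\ c_n\,\zeta\bigl(\tfrac n2-3\bigr).
$$
\end{prop}

Let $R(M)$ be the number of vectors $x\in M$ with $(x,x)=2$. We use the following
case of Siegel's theorem.\footnote{The series is the product over $p$ of the
local densities
$\lim_k p^{k(1-n)}\#\{x\in M/p^kM:(x,x)\equiv2\bmod p^k\}$, expanded in additive
characters. Here $\det M$ is the determinant of the Gram matrix.}

\medskip\noindent
{\bf Siegel's Formula} (\cite{Sie35}; see also \cite[Ch.~II, \S9]{MH73}).
{\it Let $M$ be a positive definite lattice of rank $n\ge5$ with
$(M,M)\subset\Z$. Then
$$
\int R(gM)\,dg=\frac{c_n}{2\sqrt{\det M}}\sum_{\alpha\in\Q/\Z}e^{-4\pi i\alpha}S(\alpha),
\qquad
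S(\alpha)=\frac1{q^n}\sum_{x\in M/qM}e^{2\pi i\alpha(x,x)},
$$
where $q$ is the denominator of $\alpha$.}
\medskip

Say that $M$ has \emph{type} $(d_1,\dots,d_n)$ if the $d_j$ are positive integers
and $M$ has two bases $(x_j)$, $(y_j)$ with $(x_j,y_l)=d_j\delta_{jl}$. Smith
normal form provides a type, and $\det M=\prod d_j$. Let $k$ be the denominator of
$2\alpha$. We have
$$
|S(\alpha)|^2=\frac1{q^{2n}}\sum_{y\in M/qM}e^{2\pi i\alpha(y,y)}
\sum_{x\in M/qM}e^{4\pi i\alpha(x,y)}.
$$
The inner sum vanishes unless $(M,y)\subset k\Z$. Hence $|S(\alpha)|^2$ is at most
the proportion of such $y$, which is $\prod_j\gcd(k,d_j)/k$. Each $k$ arises from
$2\varphi(k)$ values of $\alpha$, and so
\begin{equation}\label{eq:two}
\int R(gM)\,dg\ \le\ c_n\sum_{k\ge1}\varphi(k)\prod_{j=1}^n\lcm(k,d_j)^{-1/2}.
\end{equation}

Now we count roots. Rescale $K$ to be even, and let $(d_1,\dots,d_n)$ be a type
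for it. A root with $(r,r)=2m$ satisfies $(r,K)\subset m\Z$. It is therefore a
vector of square $2$ in the integral lattice
$$
K_m=\{x\in K:\ (x,K)\subset m\Z\},\qquad\text{with the form }\ \tfrac1m(\cdot,\cdot).
$$
Rescaling the form does not change $G$, and $(gK)_m=gK_m$. Hence
$$
\rho(gK)\ \le\ \sum_{m\ge1}R(gK_m).
$$
Write $m/d_j=a_j/b_j$ in lowest terms; the integers $a_j,b_j$ depend on $m$. Then
$(a_jx_j)$ and $(a_jy_j)$ are bases of $K_m$, so $K_m$ has type
$(a_1b_1,\dots,a_nb_n)$. By \eqref{eq:two} and the inequality of the arithmetic
and geometric means,
$$
\int\rho(gK)\,dg\ \le\ \frac{c_n}n\sum_{j=1}^n\ \sum_{m\ge1}\ \sum_{k\ge1}
\frac{\varphi(k)}{\lcm(k,a_jb_j)^{n/2}}.
$$
For fixed $j$, different values of $m$ give different pairs $(a_j,b_j)$. We may
therefore sum over \emph{all} pairs, and $K$ disappears:
$$
\int\rho(gK)\,dg\ \le\ c_n\sum_{a,b,k\ge1}\frac{\varphi(k)}{\lcm(k,ab)^{n/2}}
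\ \le\ c_n\sum_{\ell\ge1}\frac{\ell^3}{\ell^{n/2}}.
$$
In the last step we grouped terms by $\ell=\lcm(k,ab)$: there are at most $\ell^2$
choices of $a,b$, and $\sum_{k\mid\ell}\varphi(k)=\ell$. This proves Proposition
\ref{prop:upper}.

\medskip
To conclude, we compute $c_{26}<49.7$ and $c_{27}<35$, while
$c_{n+2}=\frac{4\pi}nc_n$. So for $n\ge26$, we have $c_n<49.7$ and
$\zeta(\frac n2-3)\le\zeta(10)<1.001$. An isotropic reflective pair in such a
dimension would give, by Propositions \ref{prop:lower} and \ref{prop:upper},
$$
52\ \le\ 2n\ \le\ \int\rho(gK)\,dg\ <\ 50.
$$
This contradiction proves Theorem \ref{thm:dim}, and with it Theorem
\ref{thm:main}.

\heading{\S\ The Limits of Averaging}

We close by comparing our bound with what else is known.

\begin{rmk}
Proposition \ref{prop:upper} is nearly sharp: even unimodular lattices have
$c_n/\zeta(n/2)$ roots on average. For $n=24$ this is $65520/691\approx94.8$,
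well above $2n$. So counting roots on average cannot exclude all genera of rank
$24$.
\end{rmk}

\begin{rmk}
Better numerical bounds than ours are known, by longer arguments. Esselmann
\cite{Ess96} showed that isotropic reflective pairs have $n\le20$ and $n\ne19$,
from which Bogachev--Kolpakov--Kontorovich \cite{BKK} deduced $n\le18$ for
superintegral crystallographic packings. We do not recover these refinements. On
the other hand, the recent bounds for reflection groups which make no use of
arithmetic \cite{GZ26,Kol26} do not reach $n<30$.
\end{rmk}

\begin{thebibliography}{ABSW08}

\bibitem[ABSW08]{ABSW08}
I.~Agol, M.~Belolipetsky, P.~Storm, and K.~Whyte,
\emph{Finiteness of arithmetic hyperbolic reflection groups},
Groups Geom. Dyn. \textbf{2} (2008), 481--498.

\bibitem[Ago06]{Agol06}
I.~Agol, \emph{Finiteness of arithmetic Kleinian reflection groups},
Proc. ICM (Madrid, 2006), Vol.~II, 951--960.

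\bibitem[BKK22]{BKK}
N.~Bogachev, A.~Kolpakov, and A.~Kontorovich,
\emph{Kleinian sphere packings, reflection groups, and arithmeticity},
arXiv:2203.01973.

\bibitem[Ess96]{Ess96}
F.~Esselmann, \emph{\"Uber die maximale Dimension von Lorentz-Gittern mit
coendlicher Spiegelungsgruppe}, J. Number Theory \textbf{61} (1996), 103--144.

\bibitem[FH23]{FH23}
D.~Fisher and S.~Hurtado, \emph{A new proof of finiteness of maximal arithmetic
reflection groups}, Ann. H. Lebesgue \textbf{6} (2023), 151--159.

\bibitem[GZ26]{GZ26}
L.~Guo and F.~Zheng, \emph{Dimension bounds for finite-volume hyperbolic Coxeter
polytopes}, arXiv:2611.01795.

\bibitem[KK21]{KK}
M.~Kapovich and A.~Kontorovich, \emph{On superintegral Kleinian sphere packings,
bugs, and arithmetic groups}, arXiv:2104.13838.

\bibitem[KN17]{KN}
A.~Kontorovich and K.~Nakamura, \emph{Geometry and arithmetic of crystallographic
sphere packings}, arXiv:1712.00147 (version of December 2017).

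\bibitem[Kol26]{Kol26}
A.~Kolpakov, \emph{Linear programming certificates for dimension bounds of
hyperbolic Coxeter polytopes}, arXiv:2611.31913.

\bibitem[LMR06]{LMR06}
D.~D.~Long, C.~Maclachlan, and A.~W.~Reid, \emph{Arithmetic Fuchsian groups of
genus zero}, Pure Appl. Math. Q. \textbf{2} (2006), 569--599.

\bibitem[MH73]{MH73}
J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[Nik80]{Nik80}
V.~V.~Nikulin, \emph{On arithmetic groups generated by reflections in Lobachevsky
spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 637--669.

\bibitem[Nik81]{Nik81}
V.~V.~Nikulin, \emph{On the classification of arithmetic groups generated by
reflections in Lobachevsky spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45}
(1981), 113--142.

\bibitem[Nik07]{Nik07}
V.~V.~Nikulin, \emph{Finiteness of the number of arithmetic groups generated by
reflections in Lobachevsky spaces}, Izv. Math. \textbf{71} (2007), 53--56.

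\bibitem[O'M63]{OM63}
O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[Sie35]{Sie35}
C.~L.~Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen},
Ann. of Math. \textbf{36} (1935), 527--606.

\bibitem[SW92]{SW92}
R.~Scharlau and C.~Walhorn, \emph{Integral lattices and hyperbolic reflection
groups}, Ast\'erisque \textbf{209} (1992), 279--291.

\bibitem[Tur15]{Tur15}
I.~Turkalj, \emph{Totally-reflective genera of integral lattices},
arXiv:1503.04428.

\bibitem[Vin84]{Vin84}
E.~B.~Vinberg, \emph{Absence of crystallographic groups of reflections in
Lobachevsky spaces of large dimension}, Trudy Moskov. Mat. Obshch. \textbf{47}
(1984), 68--102.

\bibitem[VS93]{VS93}
E.~B.~Vinberg and O.~V.~Shvartsman, \emph{Discrete groups of motions of spaces of
constant curvature}, in Geometry II, Encyclopaedia Math. Sci. \textbf{29},
Springer, 1993, 139--248.

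\end{thebibliography}

\end{document}
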